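\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbbm{R}}
\newcommand{\N}{\mathbbm{N}}
\newcommand{\E}{\mathbbm{E}}
\renewcommand{\P}{\mathbbm{P}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Antithetic multilevel Picard approximations of optimal order\\
for McKean-Vlasov stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multilevel Picard methods solve $d$-dimensional McKean-Vlasov stochastic differential equations with additive noise and a Lipschitz interaction kernel up to an $L^2$-error $\epsilon$ with effort of order $\epsilon^{-2-\delta}$, for every $\delta>0$. Whether the order $\epsilon^{-2}$ can be reached was left open. We construct a method which needs $O(d\epsilon^{-2})$ evaluations of the kernel, without logarithmic factors, and we prove a matching lower bound in high dimensions. For Lipschitz diffusion coefficients which depend on the state and on its law we reduce the known order $\epsilon^{-4-\delta}$ to $\epsilon^{-2}|\log\epsilon|^4$, and we show that in this case a logarithmic loss is unavoidable.
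\end{abstract}

\section{Introduction}
The coefficients of a McKean-Vlasov stochastic differential equation (SDE) are functions of the current state and of its law. These equations go back to McKean \cite{McKean}. They describe one particle in a large weakly interacting system and they represent solutions of nonlinear Fokker-Planck equations; see \cite{Sznitman}. Our main subject is equation \eqref{eq:McKV} below, in which the noise is additive and the drift is the integral of a Lipschitz kernel $\mu$ against the law of the solution.

The Euler method for the interacting particle system reaches an $L^2$-error $\epsilon$ with effort of order $\epsilon^{-5}$. Multilevel Monte Carlo techniques \cite{Heinrich,Giles} lower this to $\epsilon^{-4}|\log\epsilon|^3$ (see \cite{STT}) and, for smooth coefficients, to $\epsilon^{-3}$ (see \cite{ST}). The best known result for \eqref{eq:McKV} is due to Hutzenthaler, Kruse, and Nguyen \cite[Theorem~3.1]{HKN}. They adapt the multilevel Picard (MLP) method of \cite{EHJK} and need at most
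\begin{equation}\label{eq:old}
c_\delta\bigl[\bigl(\sqrt d+\|\xi\|+\|\mu(0,0)\|\bigr)/\epsilon\bigr]^{2+\delta}
\end{equation}
evaluations of $\mu$, for every $\delta>0$. They also raise the question whether the Monte Carlo order $\epsilon^{-2}$ itself is attainable, and they answer it up to the loss $\delta$. Neufeld, Nguyen, and Schmocker extend the MLP method to nonconstant diffusion coefficients \cite{NNS} and to jumps \cite{NNSjumps}. For nonconstant diffusion coefficients they obtain the order $\epsilon^{-4-\delta}$, and they pose the problem of reaching $\epsilon^{-2-\delta}$. If the law enters the coefficients only through finitely many expectations, then Bouillon and Samaey \cite{BS} prove the order $\epsilon^{-2-\delta}$ for a variant of the scheme of Ricketson \cite{Ricketson}.

In this article we answer the question of \cite{HKN} affirmatively. Under the same assumptions we show that \eqref{eq:old} holds with $\delta=0$. The loss $\delta$ arises because, in the MLP method, the variance of a correction term multiplied by its cost does not decay with the level. We obtain a summable decay by
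(a) building each approximation from the average of two independent approximations of the previous level, so that fluctuations cancel to first order in the correction terms,
(b) evaluating one and the same approximate solution map at all Brownian paths needed for a correction, so that additional samples are cheap, and
(c) using the smoothing effect of the noise together with the Gaussian Poincar\'e inequality, which replaces the missing second derivatives of $\mu$ at no cost in the dimension.

Antithetic splitting as in (a) is well known from nested simulation and from particle systems; see, e.g., \cite{BHR,HT,ST,SW}. The sharing of samples in (b) has relatives in \cite{Ricketson,STT,BS}. For the regularization of time integrals by noise see, e.g., \cite{BDG}, and for a related use of Gaussian smoothing and the Poincar\'e inequality in sampling see \cite{CCLZ}. To the best of our knowledge, the recursion \eqref{eq:Delta}--\eqref{eq:U} and the resulting bounds are new.

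Throughout, $\|\cdot\|$ is the Euclidean norm of a vector and the Hilbert-Schmidt norm of a matrix or tensor, and $\|Z\|_2=(\E\|Z\|^2)^{1/2}$. For $n\in\N_0$ the \emph{grid of level $n$} is $\{kT2^{-n}\colon 0\le k\le 2^n\}$, and $\fl sn$ is its largest point in $[0,s]$. We put $\fl s\infty=s$. The following theorem contains the main conclusions of Theorem~\ref{t:main}.

\begin{theorem}\label{t:intro}
For all $T,L\in(0,\infty)$ there exists $c\in(0,\infty)$ with the following property. Let $d\in\N$, $\xi\in\R^d$, $\Theta=\bigcup_{n\in\N}(\N_0)^n$, let $\mu\colon\R^d\times\R^d\to\R^d$ satisfy for all $x_1,x_2,y_1,y_2\in\R^d$ that
\begin{equation}\label{eq:Lip}
\|\mu(x_1,y_1)-\mu(x_2,y_2)\|\le\tfrac L2\|x_1-x_2\|+\tfrac L2\|y_1-y_2\|,
\end{equation}
let $W$ and $W^{\theta,i}$, $\theta\in\Theta$, $i\in\N$, be independent standard Brownian motions in $\R^d$, and let $X$ be the continuous process, adapted to $W$ and with $\sup_{t\in[0,T]}\|X(t)\|_2<\infty$, which solves
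\begin{equation}\label{eq:McKV}
X(t)=\xi+\int_0^t\!\int\mu(X(s),x)\,\P(X(s)\in dx)\,ds+W(t).
\end{equation}
For continuous paths $x,y$ let $I_n(x,y)(t)=\int_0^t\mu(x(\fl sn),y(\fl sn))\,ds$. For $\theta\in\Theta$, $n\in\N_0$, and continuous paths $w,v$ let $U_0^\theta(w)=\xi+w$,
\begin{align}
\Delta_n^\theta(w,v)&=I_n\bigl(U_n^\theta(w),U_n^\theta(v)\bigr)-\frac{\1_\N(n)}2\sum_{g=1}^2I_{n-1}\bigl(U_{n-1}^{(\theta,g)}(w),U_{n-1}^{(\theta,g)}(v)\bigr),\label{eq:Delta}\\
U_{n+1}^\theta(w)&=\frac12\sum_{g=1}^2\Bigl[U_n^{(\theta,g)}(w)+\frac1{n+1}\sum_{i=1}^{n+1}\Delta_n^{(\theta,g)}\bigl(w,W^{(\theta,g),i}\bigr)\Bigr].\label{eq:U}
\end{align}
For $N\in\N$ let $N_n=\lfloor N2^{-n}(n+1)^{-6}\rfloor$, $n\in\N_0$, and
\begin{equation}\label{eq:XN}
X_N=\xi+W+\sum_{n\in\N_0\colon N_n\ge1}\frac1{N_n}\sum_{i=1}^{N_n}\Delta_n^{(n,i)}\bigl(W,W^{(n,i),1}\bigr).
\end{equation}
Then it holds for all $N\in\N$ that
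\[
\sup_{t\in[0,T]}\|X_N(t)-X(t)\|_2\le c\,\bigl(\sqrt d+\|\mu(\xi,\xi)\|\bigr)N^{-1/2},
\]
and one realization of $X_N(t)$ can be computed with at most $4N$ evaluations of $\mu$, $4dN$ scalar normal random variables, and $cdN$ arithmetic operations.
\end{theorem}

Since $\|\mu(\xi,\xi)\|\le\|\mu(0,0)\|+L\|\xi\|$, this is \eqref{eq:old} with $\delta=0$. The result is optimal in $\epsilon$ and in $d$. For every fixed $p$, all large $d$, and all $\epsilon\ge d^{-p}$, every randomized algorithm needs at least a constant multiple of $d\epsilon^{-2}$ evaluations in the worst case; see Theorem~\ref{t:lower}(i). We make no optimality claim for fixed $d$ and $\epsilon\to0$. The constant $c$ which our proof yields is very large, and we have not tried to reduce it.

Now suppose that the diffusion coefficient is also the integral of a Lipschitz kernel $\sigma$, and let $R=\|\mu(\xi,\xi)\|+\|\sigma(\xi,\xi)\|$. Theorem~\ref{t:diff} shows that $O((R/\epsilon)^2\log^4(R/\epsilon))$ evaluations suffice, which solves the problem posed in \cite{NNS}. Theorem~\ref{t:lower}(ii) shows that a number of order $(R/\epsilon)^2\log^2(R/\epsilon)$ is necessary in high dimensions. Thus the bound of Theorem~\ref{t:intro} does not extend to this class. The exact power of the logarithm, which lies between $2$ and $4$, remains open.

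Section~\ref{s:smooth} provides the smoothing estimates. Section~\ref{s:MLP} analyzes the error and the effort of the approximations \eqref{eq:XN}. Section~\ref{s:diff} treats nonconstant diffusion coefficients, and Section~\ref{s:lower} contains the lower bounds. In Sections~\ref{s:smooth}--\ref{s:diff} the letter $c$ denotes constants which depend only on $T$ and $L$ and which may change from line to line.

\section{Gaussian smoothing estimates}\label{s:smooth}
For a Lipschitz function $f$ on $\R^D$ and $r\ge0$ let $P_rf(x)=\E f(x+\sqrt rG)$, where $G$ is a standard normal vector. We use the Gaussian Poincar\'e inequality (see \cite[Theorem~3.20]{BLM}): if $\Gamma$ is a standard normal vector and $F$ is a vector-valued Lipschitz function, then
\begin{equation}\label{eq:Poincare}
\|F(\Gamma)-\E F(\Gamma)\|_2\le\|F'(\Gamma)\|_2 .
\end{equation}
Lemma~\ref{l:Taylor} bounds a Taylor remainder. The point is the factor $\sqrt D$; a pointwise Taylor estimate would give the factor $D$.

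\begin{lemma}[Taylor remainder]\label{l:Taylor}
Let $r,\kappa\in(0,\infty)$, let $f\colon\R^D\to\R^d$ be $L$-Lipschitz, let $F\colon\R^m\to\R^D$ be $\kappa$-Lipschitz, let $\Gamma$ be a standard normal vector in $\R^m$, and let $Y=F(\Gamma)$, $y=\E Y$, $v=P_rf$. Then
\[
\|v(Y)-v(y)-v'(y)(Y-y)\|_2\le2L\kappa^2\sqrt{D/r}.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{l:Taylor}]
We may assume that $L=1$. Gaussian integration by parts shows for all $e\in\R^D$ that $\partial_j\partial_ev(x)=r^{-1/2}\E[G_j\,\partial_ef(x+\sqrt rG)]$. The variables $G_1,\dots,G_D$ are orthonormal in $L^2$. Hence Bessel's inequality shows, for every unit vector $u\in\R^d$ and $\psi=\langle u,v\rangle$, that
\[
\sum_{j=1}^D\|\partial_j\partial_ev(x)\|^2\le\frac{\|e\|^2}r\qquad\text{and}\qquad\|\psi''(x)\|^2\le\frac1r\,\E\bigl\|\nabla\langle u,f\rangle(x+\sqrt rG)\bigr\|^2\le\frac1r .
\]
The first bound implies that $\|v'(x)-v'(y)\|\le r^{-1/2}\|x-y\|$. Moreover, $\|F'\|_\op\le\kappa$ and \eqref{eq:Poincare} give $\|Y-y\|_2\le\kappa\sqrt D$. Let $\mathcal R=v(Y)-v(y)-v'(y)(Y-y)$. Then \eqref{eq:Poincare} yields
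\[
\|\mathcal R-\E\mathcal R\|_2\le\bigl\|(v'(Y)-v'(y))F'(\Gamma)\bigr\|_2\le\kappa r^{-1/2}\|Y-y\|_2\le\kappa^2\sqrt{D/r}.
\]
Next let $H_s=\nabla\psi(y+s(Y-y))$, $s\in[0,1]$. By \eqref{eq:Poincare} and the bound on $\psi''$ we have $\|H_s-\E H_s\|_2\le\kappa r^{-1/2}$. Since $Y-y$ is centered, it follows that
\[
\langle u,\E\mathcal R\rangle=\E\psi(Y)-\psi(y)=\int_0^1\E\langle H_s-\E H_s,Y-y\rangle\,ds\le\kappa^2\sqrt{D/r}.
\]
Taking the supremum over $u$ completes the proof of Lemma~\ref{l:Taylor}.
\end{proof}

The next result, Lemma~\ref{l:time}, shows that a time integral along a Brownian motion with drift hardly changes if the integrand is smoothed.

\begin{lemma}[Smoothing of time integrals]\label{l:time}
Let $f\colon\R^D\to\R^d$ be $L$-Lipschitz, let $B$ be a standard $(\mathcal F_t)$-Brownian motion in $\R^D$, and let $Z(t)=z+B(t)+\int_0^t\alpha(s)\,ds$, where $z\in\R^D$ and $\alpha$ is progressively measurable with $\sup_s\|\alpha(s)\|_2\le A$. Let $n\ge m\ge0$ be integers, $h=T2^{-n}$, and $\rho=T2^{-m}$. Then it holds for all $t\in[0,T]$ that
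\[
\Bigl\|\int_0^t f(Z(\fl sn))-(P_{s-\fl sm}f)(Z(\fl sm))\,ds\Bigr\|_2\le L\bigl(TA\rho+\sqrt{TD}\,\rho+2T\sqrt D\,h\rho^{-1/2}\bigr).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{l:time}]
Write $a=\fl sm\le b=\fl sn\le s$ and $\tilde Z=Z(a)+B(b)-B(a)$. The integrand equals
\[
\bigl[f(Z(b))-f(\tilde Z)\bigr]+\bigl[f(\tilde Z)-P_{b-a}f(Z(a))\bigr]+\bigl[P_{b-a}f(Z(a))-P_{s-a}f(Z(a))\bigr].
\]
The first term has $L^2$-norm at most $LA\rho$. The second term has $L^2$-norm at most $L\sqrt{D\rho}$, is $\mathcal F_s$-measurable, and is centered given $\mathcal F_a$. Its integrals over the $T/\rho$ cells of the grid of level $m$ are therefore orthogonal, so that it contributes at most $\sqrt{T/\rho}\cdot\rho L\sqrt{D\rho}$. The third term is bounded by $L\sqrt D(\sqrt{s-a}-\sqrt{b-a})\le L\sqrt D\,h(s-a)^{-1/2}$, and
\begin{equation}\label{eq:sing}
\int_0^T(s-\fl sm)^{-1/2}\,ds=2T\rho^{-1/2}.
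\end{equation}
This completes the proof of Lemma~\ref{l:time}.
\end{proof}

Together the two lemmas control antithetic differences.

\begin{corollary}[Antithetic differences]\label{c:anti}
Let $f$ and $B$ be as in Lemma~\ref{l:time} and let $Z^1,Z^2$ both satisfy the assumptions on $Z$. Assume that $Z^g(t)=F(t,B,\Gamma^g)$, where $F$ is measurable and $\kappa$-Lipschitz in its last argument, $\Gamma^1,\Gamma^2$ are standard normal vectors, and $B,\Gamma^1,\Gamma^2$ are independent. Let $\bar Z=\frac12(Z^1+Z^2)$. Then it holds for all $n\in\N_0$, $t\in[0,T]$ that
\[
\Bigl\|\int_0^tf(\bar Z(\fl s{n+1}))-\frac12\sum_{g=1}^2f(Z^g(\fl sn))\,ds\Bigr\|_2\le c\bigl[(A+\sqrt D)2^{-2n/3}+\sqrt D\,\kappa^22^{n/3}\bigr].
\]
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{c:anti}]
Let $m=\lceil2n/3\rceil\le n$. We apply Lemma~\ref{l:time} with this $m$ to $\bar Z$, $Z^1$, and $Z^2$. Up to an error $c(A+\sqrt D)2^{-2n/3}$, this replaces the integrand by $v(\bar Z(a))-\frac12\sum_gv(Z^g(a))$, where $a=\fl sm$ and $v=P_{s-a}f$. Given $B$, the vectors $\bar Z(a),Z^1(a),Z^2(a)$ are $\kappa$-Lipschitz functions of $(\Gamma^1,\Gamma^2)$ with a common mean $y$. In their Taylor expansions at $y$ the constant and linear terms cancel. Hence Lemma~\ref{l:Taylor} bounds the $L^2$-norm of the new integrand by $4L\kappa^2\sqrt{D/(s-a)}$. This and \eqref{eq:sing} complete the proof of Corollary~\ref{c:anti}.
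\end{proof}

\section{Antithetic multilevel Picard approximations of McKean-Vlasov SDEs}\label{s:MLP}
The following theorem, Theorem~\ref{t:main}, is our main result. One sample of $\Delta_n^\theta$ costs $O(2^n(n+1)^4)$ evaluations of $\mu$. So item (i) says that standard deviation times square root of cost is summable over the levels.

\begin{theorem}\label{t:main}
Assume the setting of Theorem~\ref{t:intro}, let $R=\sqrt d+\|\mu(\xi,\xi)\|$, and let $V$ be a further independent standard Brownian motion. Then
\begin{enumerate}[(i)]
\item it holds for all $n\in\N_0$, $t\in[0,T]$ that $\|\Delta_n^0(W,V)(t)\|_2\le cR\,2^{-n/2}(n+1)^{-4}$,
\item it holds for all $t\in[0,T]$ that $X(t)=\xi+W(t)+\sum_{n=0}^\infty\E[\Delta_n^0(W,V)(t)\,|\,W]$ in $L^2$,
\item it holds for all $N\in\N$, $t\in[0,T]$ that $\|X_N(t)-X(t)\|_2\le cRN^{-1/2}$, and
\item one realization of $X_N(t)$ can be computed with at most $4N$ evaluations of $\mu$, $4dN$ scalar normal random variables, and $cdN$ arithmetic operations.
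\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Throughout this proof let $q=12^{-5}$ and $\lambda=L/q$, and note that $1+2q\le2^{1/48}$. For a path $x$ and a process $Z$ let
\[
|x|_\lambda=\sup_{t\in[0,T]}e^{-\lambda t}\|x(t)\|\qquad\text{and}\qquad\tn Z=\sup_{t\in[0,T]}e^{-\lambda t}\|Z(t)\|_2 .
\]
Since $\fl sn\le s$, assumption \eqref{eq:Lip} implies for all $n\in\N_0\cup\{\infty\}$ that
\begin{equation}\label{eq:contr}
|I_n(x,y)-I_n(x',y')|_\lambda\le\tfrac q2\bigl(|x-x'|_\lambda+|y-y'|_\lambda\bigr),
\end{equation}
and the same holds for processes and $\tn\cdot$.

Steps 1 and 2 describe the structure of the approximations and give crude bounds. Step 3 shows that the Brownian motions of low levels have a small Lipschitz constant. Step 4 bounds the influence of the remaining Brownian motions. Step 5 combines these facts with Corollary~\ref{c:anti} and proves (i). Steps 6, 7, and 8 prove (ii), (iii), and (iv).

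\medskip\emph{Step 1.} We describe the underlying tree. Fix $\theta$ and $n$. For $0\le k\le n$ we call the $2^{n-k}$ indices in $\{\theta\}\times\{1,2\}^{n-k}$ the \emph{nodes of level $k$}; the node of level $n$ is the root $\theta$. To a node $\vartheta$ of level $k<n$ we attach $W^{\vartheta,1},\dots,W^{\vartheta,k+1}$, and we call these \emph{Brownian motions of level $k$}. Induction shows the following. The paths $U_n^\theta(w)$ and $\Delta_n^\theta(w,v)$ are measurable functions of their inputs and of the attached Brownian motions, and these functions do not depend on $\theta$. A Brownian motion of level $k$ enters only through its values on the grid of level $k$. The motions $W^{\theta,i}$ do not enter at all. In particular, $\Delta_n^\theta(W,W^{\theta,i})$ has the same law as $\Delta_n^0(W,V)$, also conditionally on $W$. We omit $\theta$ when only the law matters, and we put
\[
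\delta_n=\tn{\Delta_n(W,V)}\qquad\text{and}\qquad a_n=2^{n/2}\delta_n .
\]

\emph{Step 2.} We prove crude moment bounds. Let $u_n=\max_{k\le n}\tn{U_k(W)-\xi}$. Since $\Delta_0(W,V)(t)=t\mu(\xi,\xi)$, we have $\delta_0+u_1\le cR$. For $n\ge1$ we subtract $\mu(\xi,\xi)$ in both integrands in \eqref{eq:Delta}. This shows that the time derivative of $\Delta_n(W,V)$ at time $s$ has $L^2$-norm at most $2Le^{\lambda s}u_n$. Hence $\delta_n\le2qu_n$, and \eqref{eq:U} gives $u_{n+1}\le(1+2q)u_n$. Thus $\delta_n+u_n\le cR2^{n/48}$ for all $n$. Summing the derivatives over the levels we obtain
\begin{equation}\label{eq:drift}
U_n(W)(t)=\xi+W(t)+\int_0^t\alpha_n(s)\,ds\qquad\text{with}\qquad\sup_s\|\alpha_n(s)\|_2\le cR2^{n/48},
\end{equation}
where $\alpha_n(s)$ depends on $W$ only through $W|_{[0,s]}$.

\medskip\emph{Step 3.} We study the dependence on the low levels. For every realization of the attached paths, \eqref{eq:contr} and induction show that $U_k^\vartheta$ is $(1+q)^k$-Lipschitz and that $\Delta_k^\vartheta$ is $q(1+q)^k$-Lipschitz in each argument, with respect to $|\cdot|_\lambda$.

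Now consider two realizations of the attached paths, and mark the objects belonging to the second one with a tilde. We may take the paths of level $k$ to be piecewise linear on the grid of level $k$. Let $\eta_k$ be the average of $|W^{\vartheta,i}-\tilde W^{\vartheta,i}|_\lambda$ over all paths of level $k$. Let $e_k$ be the average of $\sup_w|U_k^\vartheta(w)-\tilde U_k^\vartheta(w)|_\lambda$ over all nodes of level $k$, and let $e_{-1}=0$. Then $e_0=0$, and \eqref{eq:Delta}, \eqref{eq:U}, and \eqref{eq:contr} yield
\[
e_{k+1}\le(1+q)e_k+qe_{k-1}+q(1+q)^k\eta_k .
\]
By induction, $e_n\le(1+2q)^n\sum_{k<n}\eta_k$.

Let $1\le j\le n$. Let $\Gamma$ be the standard normal vector which consists of the normalized grid increments of all Brownian motions of levels $k<j$, and let $\Gamma_k$ be its part of level $k$. Suppose that the two realizations differ only in $\Gamma$. There are at least $2^{n-k}$ paths of level $k$. So the Cauchy-Schwarz inequality gives $\eta_k\le\sqrt T\,2^{-(n-k)/2}\|\Gamma_k-\tilde\Gamma_k\|$ and $\sum_{k<j}\eta_k\le\sqrt T\,2^{-(n-j)/2}\|\Gamma-\tilde\Gamma\|$. We conclude that, uniformly in $w$, $t$, and the other paths,
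\begin{equation}\label{eq:kappa}
U_n^\theta(w)(t)\text{ is a $c\,2^{n/48-(n-j)/2}$-Lipschitz function of }\Gamma .
\end{equation}

\emph{Step 4.} We study the dependence on the high levels. Let $\E_V$ denote integration with respect to $V$ alone and let
\[
\Psi_k^\vartheta(w)=\E_VI_k\bigl(U_k^\vartheta(w),U_k^\vartheta(V)\bigr),\qquad
M_k^\vartheta=\frac1{k+1}\sum_{i=1}^{k+1}\Delta_k^\vartheta(W,W^{\vartheta,i})-\E_V\Delta_k^\vartheta(W,V).
\]
Then $\E_V\Delta_k^\vartheta(w,V)=\Psi_k^\vartheta(w)-\frac{\1_\N(k)}2\sum_g\Psi_{k-1}^{(\vartheta,g)}(w)$. This, \eqref{eq:U}, and induction show for all $n\ge1$ that
\begin{equation}\label{eq:rep}
U_n^\theta(W)=\xi+W+\frac12\sum_{g=1}^2\Psi_{n-1}^{(\theta,g)}(W)+\sum_{k=0}^{n-1}\bar M_{n,k},
\end{equation}
where $\bar M_{n,k}$ is the average of $M_k^\vartheta$ over the nodes $\vartheta$ of level $k$. Of two distinct nodes at least one, say $\vartheta$, is not a descendant of the other. The term $M$ of the other node does not involve the motions $W^{\vartheta,i}$, and integrating these motions out turns $M_k^\vartheta$ into $0$. Hence the terms $M_k^\vartheta(t)$ are pairwise orthogonal. Since $\tn{M_k^\vartheta}^2\le\delta_k^2/(k+1)$, we obtain for all $j\le n$ that
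\begin{equation}\label{eq:mart}
\tn{\textstyle\sum_{k=j}^{n-1}\bar M_{n,k}}^2\le2^{-n}\sum_{k=j}^{n-1}\frac{a_k^2}{k+1}.
\end{equation}

Fix $j\ge1$. Let $\hat U_n^\theta(w)$ be obtained from $U_n^\theta(w)$ by integrating out all attached Brownian motions of levels at least $j$, and let $h_n=\tn{U_n(W)-\hat U_n(W)}$. Then $h_j=0$. Let $n>j$. The variable $\hat U_n^\theta(W)(t)$ is the best $L^2$-approximation of $U_n^\theta(W)(t)$ by a function of $W$ and of the Brownian motions of levels less than $j$. We get another such function from \eqref{eq:rep} by dropping the terms with $k\ge j$ and replacing $U_{n-1}$ by $\hat U_{n-1}$ in the definition of $\Psi_{n-1}$. Therefore Jensen's inequality, \eqref{eq:contr}, and \eqref{eq:mart} show that
\[
h_n\le qh_{n-1}+2^{-n/2}\Bigl(\sum_{k=j}^{n-1}\frac{a_k^2}{k+1}\Bigr)^{1/2}.
\]
As $\sqrt2q\le\frac12$, induction yields for all $n\ge j$ that
\begin{equation}\label{eq:h}
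2^{n/2}h_n\le2\Bigl(\sum_{k=j}^{n-1}\frac{a_k^2}{k+1}\Bigr)^{1/2}.
\end{equation}

\emph{Step 5.} We prove (i). Let $n\ge1$ and $j=\lceil n/12\rceil$. We modify $\Delta_{n+1}^\theta(W,V)$ twice. First we replace $U_{n+1}^\theta$ by $\frac12\sum_gU_n^{(\theta,g)}$. By \eqref{eq:U} and \eqref{eq:contr} this causes an error of at most $q\delta_n$ in the norm $\tn\cdot$. Then we replace $U_n^{(\theta,g)}$ by $\hat U_n^{(\theta,g)}$ everywhere, which causes an error of at most $2qh_n$. What remains is the expression in Corollary~\ref{c:anti} with
\[
D=2d,\qquad f=\mu,\qquad B=(W,V),\qquad Z^g=\bigl(\hat U_n^{(\theta,g)}(W),\hat U_n^{(\theta,g)}(V)\bigr).
\]
Here $\Gamma^g$ is the vector of Step 3 for the tree with root $(\theta,g)$, and $\mathcal F_t=\sigma(\Gamma^1,\Gamma^2,B|_{[0,t]})$. Properties \eqref{eq:drift} and \eqref{eq:kappa} are preserved when the high levels are integrated out. So the corollary applies with $A=cR2^{n/48}$ and $\kappa^2=c\,2^{n/24-11n/12}=c\,2^{-7n/8}$. Since $\frac78-\frac13=\frac{13}{24}$ and $\frac23-\frac1{48}>\frac{13}{24}$, we arrive at
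\begin{equation}\label{eq:rec}
\delta_{n+1}\le q\delta_n+2qh_n+cR\,2^{-13n/24}.
\end{equation}
Let $b_n=\max_{k\le n}(k+1)^4a_k$. We have $\sum_{k\ge j}(k+1)^{-9}\le(j+1)^{-8}$ and $n+2\le12(j+1)$. Hence \eqref{eq:h} gives $2^{n/2}h_n\le2\cdot12^4(n+2)^{-4}b_n$. Multiplying \eqref{eq:rec} by $(n+2)^42^{(n+1)/2}$ we obtain
\[
(n+2)^4a_{n+1}\le\sqrt2\,q\,(2^4+4\cdot12^4)\,b_n+cR(n+2)^42^{-n/24}\le\tfrac12b_n+cR .
\]
Step 2 shows that $b_1\le cR$. By induction, $\sup_nb_n\le cR$. This proves (i).

\medskip\emph{Step 6.} We identify the limit. Let $Y$ be the solution of \eqref{eq:McKV} driven by $V$. Then $X=\xi+W+\E_VI_\infty(X,Y)$. With $r_n=\tn{U_n(W)-X}<\infty$ it follows from \eqref{eq:rep}, \eqref{eq:contr}, \eqref{eq:mart}, and (i) that
\[
r_{n+1}\le qr_n+\tn{I_n(X,Y)-I_\infty(X,Y)}+cR2^{-n/2}.
\]
The middle term tends to $0$ because $t\mapsto X(t)$ is continuous in $L^2$. Hence $r_n\to0$. Moreover, \eqref{eq:U} shows that $\E[U_n(W)|W]=\xi+W+\sum_{k<n}\E[\Delta_k(W,V)|W]$. Since $X$ is a function of $W$, this proves (ii).

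\medskip\emph{Step 7.} We estimate the error of $X_N$. Let $\nu$ be the least $n$ with $N_n=0$. Then $N<2^\nu(\nu+1)^6$, and for $n<\nu$ we have $N_n\ge\frac12N2^{-n}(n+1)^{-6}$. The trees with roots $(n,i)$ are disjoint, so the summands in \eqref{eq:XN} are independent given $W$. Hence (i) and (ii) imply that
\begin{align*}
\tn{X_N-X}&\le\sum_{n\ge\nu}\delta_n+\Bigl(\sum_{n<\nu}\frac{\delta_n^2}{N_n}\Bigr)^{1/2}\\
&\le cR\,2^{-\nu/2}(\nu+1)^{-4}+\frac{cR}{\sqrt N}\Bigl(\sum_{n=0}^\infty(n+1)^{-2}\Bigr)^{1/2}\le\frac{cR}{\sqrt N}.
\end{align*}
This proves (iii).

\medskip\emph{Step 8.} We count the operations. For a node $\vartheta$ of level $k$, the paths $U_k^\vartheta(w)-w$ and $\Delta_k^\vartheta(w,v)$ are piecewise linear on the grid of level $k$ and depend only on the values of $w,v$ on this grid. So we store grid values only.

Consider a tree with root of level $n$. Suppose that the paths $U_k^\vartheta(W^{\vartheta,i})$ and, if $k\ge1$, $U_{k-1}^{(\vartheta,g)}(W^{\vartheta,i})$ are stored for all attached Brownian motions. Given a new input $w$, we compute $U_k^\vartheta(w)$ at all nodes, from the leaves up to the root. Each term $\Delta_k^\vartheta(w,W^{\vartheta,i})$ needs at most $2^{k+1}$ evaluations of $\mu$. So this pass needs at most
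\[
D_n=\sum_{k<n}2^{n-k}(k+1)2^{k+1}=2^nn(n+1)
\]
evaluations. The stored paths are produced level by level, by one pass through the subtree of $\vartheta$ for each $W^{\vartheta,i}$. This needs at most $\sum_{k<n}2^{n-k}(k+1)D_k\le2^nn^4$ evaluations. Thus one sample of $\Delta_n(W,V)$ costs at most $2^nn^4+2D_n+2^{n+1}\le2^{n+1}(n+1)^4$ evaluations. Apart from $W$, it uses at most $d2^n(n+1)^2$ scalar normal variables.

Summing over the samples in \eqref{eq:XN} gives at most $2N\sum_n(n+1)^{-2}\le4N$ evaluations and at most $2dN$ normal variables. The path $W$ is needed at time $t$ and on the grid of level $\nu-1$, which takes at most $2dN$ further variables. All other operations are additions and scalings of vectors in $\R^d$, and their number is at most a constant times the bound on the number of evaluations. This proves (iv) and completes the proof of Theorem~\ref{t:main}.
\end{proof}

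The randomization of Rhee and Glynn \cite{RG} removes the bias altogether. Draw an independent level $n$ with probability $p_n$ proportional to $2^{-n}(n+1)^{-6}$. By (i), (ii), and Step~8, the estimator $\xi+W(t)+p_n^{-1}\Delta_n^0(W,V)(t)$ has conditional mean $X(t)$ given $W$, has mean square error at most $cR^2$, and uses a bounded expected number of evaluations of $\mu$.

\section{Nonconstant diffusion coefficients}\label{s:diff}
Let $\sigma\colon\R^d\times\R^d\to\R^{d\times d}$ also satisfy \eqref{eq:Lip}. We consider the equation
\begin{equation}\label{eq:gen}
\begin{split}
X(t)=\xi&+\int_0^t\!\int\mu(X(s),x)\,\P(X(s)\in dx)\,ds\\
&+\int_0^t\!\int\sigma(X(s),x)\,\P(X(s)\in dx)\,dW(s),
\end{split}
\end{equation}
which has a unique continuous square-integrable strong solution; see \cite{NNS}. The scheme in Theorem~\ref{t:diff} differs from that of \cite{NNS} in two main respects. Each level has its own time grid, and all approximations draw on one common pool of samples.

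\begin{theorem}\label{t:diff}
Let $\mu$ and $\sigma$ satisfy \eqref{eq:Lip}, let $R=\|\mu(\xi,\xi)\|+\|\sigma(\xi,\xi)\|$, let $W^0=W$ and $W^{(k,i)}$, $k\in\N_0$, $i\in\N$, be independent standard Brownian motions, and let $X$ solve \eqref{eq:gen}. For $\theta=0$ and $\theta=(l,i)$ let $\mathcal X_0^\theta=\xi$,
\begin{gather*}
J_k^\theta(x,y)(t)=\int_0^t\mu(x(\fl sk),y(\fl sk))\,ds+\int_0^t\sigma(x(\fl sk),y(\fl sk))\,dW^\theta(s),\\
\mathcal X_n^\theta=\xi+\sum_{k=0}^{n-1}\frac1{n2^{n-k}}\sum_{i=1}^{n2^{n-k}}\Bigl[J_k^\theta\bigl(\mathcal X_k^\theta,\mathcal X_k^{(k,i)}\bigr)-\1_\N(k)J_{k-1}^\theta\bigl(\mathcal X_{k-1}^\theta,\mathcal X_{k-1}^{(k,i)}\bigr)\Bigr],
\end{gather*}
where $n\in\N$, and $n\le l$ if the first entry of $\theta$ is $l$ and $\theta\ne0$. Then it holds for all $n\in\N$ that
\begin{enumerate}[(i)]
\item $\E\sup_{t\in[0,T]}\|\mathcal X_n^0(t)-X(t)\|^2\le cR^22^{-n}$, and
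\item $\mathcal X_n^0$ can be computed on the grid of level $n$ with at most $n^42^{n+2}$ evaluations of $(\mu,\sigma)$, $dn^22^{n+1}$ scalar normal random variables, and $cd^2n^42^n$ arithmetic operations.
\end{enumerate}
In particular, an error $\epsilon\in(0,R/2]$ is reached with at most $c(R/\epsilon)^2\log^4(R/\epsilon)$ evaluations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:diff}]
Doob's inequality and Gronwall's lemma give the standard bounds
\begin{equation}\label{eq:std}
\E\sup_{t\in[0,T]}\|X(t)-\xi\|^2\le cR^2\qquad\text{and}\qquad\|X(t)-X(s)\|_2^2\le cR^2|t-s|.
\end{equation}
Let $\mathcal G_k=\sigma(W^{(l,i)}\colon l<k,\ i\in\N)$. By induction, $\mathcal X_n^\theta$ is square-integrable, is adapted to the joint filtration of all Brownian motions, and is a function of $W^\theta$ and of the motions generating $\mathcal G_n$. This function does not depend on $\theta$, and $W^\theta$ is independent of $\mathcal G_n$.

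Let $F=(\mu,\sigma)$, $\bar F(s)=\int F(X(s),x)\,\P(X(s)\in dx)$, and $\epsilon_k(s)=\|\mathcal X_k^0(\fl sk)-X(s)\|_2$. For $l\le k$ let $F_l^{k,i}(s)=F(\mathcal X_l^0(\fl sl),\mathcal X_l^{(k,i)}(\fl sl))$, and let $F_{-1}^{k,i}=0$. The pair of drift and diffusion coefficient of $\mathcal X_n^0$ is
\[
A_n(s)=\sum_{k=0}^{n-1}\frac1{n2^{n-k}}\sum_{i=1}^{n2^{n-k}}\bigl[F_k^{k,i}(s)-F_{k-1}^{k,i}(s)\bigr].
\]
If $X^{(k,i)}$ denotes the solution of \eqref{eq:gen} driven by $W^{(k,i)}$, then for $0\le l\le k$ we have
\begin{equation}\label{eq:F}
\|F_l^{k,i}(s)-F(X(s),X^{(k,i)}(s))\|_2\le2L\epsilon_l(s).
\end{equation}
Let $\Psi_k(s)=\E[F_k^{k,1}(s)\,|\,W,\mathcal G_k]$ and $\Psi_{-1}=0$. Given $W$ and $\mathcal G_k$, the summands of level $k$ in $A_n(s)$ are i.i.d.\ with mean $\Psi_k(s)-\Psi_{k-1}(s)$. They are also measurable with respect to $W$ and $\mathcal G_{k+1}$. So the conditional means telescope to $\Psi_{n-1}(s)$, and the centered averages of different levels are orthogonal. The summands of level $0$ are deterministic. By \eqref{eq:F}, those of level $k\ge1$ have $L^2$-norm at most $2L(\epsilon_k(s)+\epsilon_{k-1}(s))$, and $\|\Psi_{n-1}(s)-\bar F(s)\|_2\le2L\epsilon_{n-1}(s)$. Consequently,
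\[
\|A_n(s)-\bar F(s)\|_2^2\le c\,\epsilon_{n-1}(s)^2+c\sum_{k=1}^{n-1}\frac{\epsilon_k(s)^2+\epsilon_{k-1}(s)^2}{n2^{n-k}}\le c\,2^{-n}\max_{k<n}2^k\epsilon_k(s)^2 .
\]
Let $g_n(t)=\max_{k\le n}2^k\,\E\sup_{r\le t}\|\mathcal X_k^0(r)-X(r)\|^2<\infty$. By \eqref{eq:std} we have $2^k\epsilon_k(s)^2\le2g_n(s)+cR^2$ for $k\le n$. Thus Doob's inequality and \eqref{eq:std} yield $g_n(t)\le cR^2+c\int_0^tg_n(s)\,ds$, and Gronwall's lemma proves (i).

We store $\mathcal X_l^\theta$ on the grid of level $l$. Once the lower levels are stored, computing it needs at most $\sum_{k<l}l2^{l-k}2^{k+1}=l^22^{l+1}$ evaluations. Here we first sum the coefficients over $i$ and $k$ and then integrate. So $\mathcal X_1^\theta,\dots,\mathcal X_k^\theta$ together cost at most $k^22^{k+2}$ evaluations. We do this for $\theta=(k,i)$ with $k<n$ and $i\le n2^{n-k}$, in increasing order of $k$, and finally for $\theta=0$ up to level $n$. No other samples occur, because $l2^{l-k}\le n2^{n-k}$ for $l\le n$. The total is at most $2^{n+2}(n^2+n\sum_{k<n}k^2)\le n^42^{n+2}$ evaluations, up to a constant times $d^2$ arithmetic operations for each of them, and $d2^n(1+n^2)$ normal variables. This proves (ii) and completes the proof of Theorem~\ref{t:diff}.
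\end{proof}

\section{Lower bounds}\label{s:lower}
In this section $\xi=0$. An \emph{algorithm with $N$ evaluations} knows the whole path $W$ and an arbitrary independent random seed. It successively chooses $N$ points in $\R^d\times\R^d$ and receives the values of $(\mu,\sigma)$ at these points. Each point, and the output $\mathcal A\in\R^d$, is a measurable function of $W$, the seed, and the values received so far.

\begin{theorem}\label{t:lower}
Let $T,L\in(0,\infty)$.
\begin{enumerate}[(i)]
\item For every $p\in\N$ there exists $c>0$ such that the following holds for all $d\ge1/c$ and $N\le d^p$. For every algorithm with $N$ evaluations there is a kernel $\mu$ with \eqref{eq:Lip} and $\mu(0,0)=0$ such that the solution of \eqref{eq:McKV} satisfies $\|\mathcal A-X(T)\|_2\ge c\sqrt{d/N}$.
\item There exists $c>0$ such that the following holds for every $N\in\N$ and all sufficiently large $d$. For every algorithm with $N$ evaluations there is a kernel $\sigma$ with \eqref{eq:Lip} and $\sigma(0,0)=\mathrm{Id}$ such that the solution of \eqref{eq:gen} with $\mu=0$ satisfies $\|\mathcal A-X(T)\|_2\ge c\sqrt{d/N}\,\log(N+1)$.
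\end{enumerate}
\end{theorem}

We follow Bakhvalov's principle and average over random coefficients. The geometric input is Lemma~\ref{l:dist}, a vector-valued form of the Schur product technique of Vyb\'iral \cite{Vybiral} and of Hinrichs, Krieg, Novak, and Vyb\'iral \cite{HKNV}. For $k,D,M\in\N$, $v\in(0,1]$, $x\in\R^M$, and unit vectors $u\in\R^D$ let
\[
\Phi(x,u)=\bigl(\sqrt v\,x,\ x\otimes u^{\otimes2k}\bigr),
\]
and let $\bar\Phi(x)$ be the average of $\Phi(x,u)$ over the unit sphere.

\begin{lemma}[Distance from a sampled subspace]\label{l:dist}
Let $\mathcal S$ be the span of $N$ vectors $\Phi(x_i,u_i)$. Let $Z,E\in\R^{M\times M}$ satisfy $\|E\|_\op\le1$ and $\|E\|^2\le vN$, and let $z_1,\dots,z_M$ be the columns of $Z$. Then
\[
\Bigl(\sum_{l=1}^M\operatorname{dist}(\bar\Phi(z_l),\mathcal S)^2\Bigr)^{1/2}\ge\frac{\langle Z,E\rangle-\|Z\|\sqrt{N(2k/D)^k}}{\sqrt{2N}}.
\]
\end{lemma}
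\begin{proof}[Proof of Lemma~\ref{l:dist}]
Let $m_i=u_i^{\otimes k}$ and let $\Pi$ be the orthogonal projection onto the span of the vectors $x_i\otimes m_i$. Rearrange its entries into the matrix $Q_{a,(b,\beta,\alpha)}=\Pi_{(a,\alpha),(b,\beta)}$. Then $\|Q\|^2=\|\Pi\|^2\le N$. Contracting the identity $\Pi(x_i\otimes m_i)=x_i\otimes m_i$ with the unit vector $m_i$ gives $Q(x_i\otimes m_i\otimes m_i)=x_i$. Hence, if $e_l$ is the $l$-th column of $E$, the vector $\psi_l=(e_l/\sqrt v,-Q^\top e_l)$ is orthogonal to $\mathcal S$. Moreover, $\|Q^\top E\|^2\le N$ and $\sum_l\|\psi_l\|^2\le2N$. The spherical average $\tau$ of $u^{\otimes2k}$ satisfies $\|\tau\|^2=\prod_{l=0}^{k-1}\frac{2l+1}{D+2l}\le(2k/D)^k$. Therefore
\[
\sum_l\langle\psi_l,\bar\Phi(z_l)\rangle\ge\langle Z,E\rangle-\sqrt N\,\|Z\|\,\|\tau\|.
\]
Since $\langle\psi_l,\bar\Phi(z_l)\rangle\le\|\psi_l\|\operatorname{dist}(\bar\Phi(z_l),\mathcal S)$, the Cauchy-Schwarz inequality completes the proof of Lemma~\ref{l:dist}.
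\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $D=\lfloor d/2\rfloor\ge32$ and write $x=(x^1,x^2,x^3)\in\R^D\times\R^D\times\R^{d-2D}$. For (i) let $M=1$, $v=1/N$, $k=p+1$. For (ii) let $M=D$, $v=1$, $k=1$. By Chebyshev's inequality, a standard normal vector in $\R^D$ has norm at least $\sqrt D/2$ with probability at least $8/9$.

\medskip\emph{Step 1.} We construct random coefficients. Let $\Gamma_1,\dots,\Gamma_M$ be independent matrices with $D$ rows and i.i.d.\ standard normal entries, which act on the vectors $\Phi(x,u)$ and are independent of $W$ and the seed. For $y\in\R^D$ let $\chi(y)=\min\{\|y\|/\sqrt D,1\}$. Let $G(x,y)\in\R^{D\times M}$ have the columns $\chi(y)\Gamma_l\Phi(x,y/\|y\|)$, with $G(x,0)=0$.

The entries of the $\Gamma_l$ form two standard normal tensors, of orders $2$ and $2k+2$, all of whose dimensions are at most $DM$. Let $K$ be the sum of their norms as multilinear forms. A standard normal tensor with dimensions $d_1,\dots,d_r$ has expected norm at most $\sum_i\sqrt{d_i}$. This follows from the Sudakov-Fernique inequality \cite[Theorem~7.2.11]{Vershynin}, because $1-\prod_it_i\le\sum_i(1-t_i)$ for $t_i\in[-1,1]$. Hence the event $\Omega_0=\{K\le16(k+2)\sqrt{DM}\}$ has probability at least $7/8$. Differentiation shows that
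\[
\|G(x,y)-G(x',y)\|\le K\|x-x'\|,\qquad\|G(x,y)-G(x,y')\|\le\frac{(2k+1)K\|x\|}{\sqrt D}\|y-y'\|.
\]
Let $\mathfrak p$ be the metric projection onto the centered ball of radius $2\sqrt{TD}$ in $\R^D$. In the two cases we put, respectively,
\[
\mu(x,y)=\bigl(0,\alpha G(1,y^1),0\bigr)\qquad\text{and}\qquad\sigma(x,y)=\mathrm{Id}+\operatorname{diag}\bigl(0,\tfrac\alpha DG(\mathfrak p(x^1),y^1),0\bigr).
\]
We choose $\alpha>0$, depending only on $T,L,k$, so that \eqref{eq:Lip} holds on $\Omega_0$.

In both cases $X^1=W^1$. Let $\gamma(s)=\E\chi(W^1(s))$, so that $\frac14\min\{\sqrt s,1\}\le\gamma(s)\le1$. The rotation invariance of $W^1(s)$ gives
\[
X^2(T)=W^2(T)+\frac\alpha M\sum_{l=1}^M\Gamma_l\bar\Phi(z_l).
\]
Here $z_1=\int_0^T\gamma(s)\,ds$ in case (i). In case (ii), $z_l=\int_0^T\gamma(s)\,\mathfrak p(W^1(s))\,dW^{2,l}(s)$, where $W^{2,l}$ is the $l$-th component of $W^2$.

\medskip\emph{Step 2.} We bound the error in terms of a distance. The $i$-th evaluation is determined by $(\Gamma_l\Phi(x_i,u_i))_{l\le M}$, for a pair $(x_i,u_i)$ which the algorithm has chosen beforehand. Let $\mathcal S$ be the span of the $N$ vectors $\Phi(x_i,u_i)$. Condition on $W$, the seed, and all $\Gamma_l\Phi(x_i,u_i)$. Then the restrictions of the $\Gamma_l$ to $\mathcal S^\perp$ are still independent and standard normal. This follows by induction on $i$, since the restrictions of a standard normal matrix to orthogonal subspaces are independent. So $X^2(T)$ is conditionally normal with covariance $(\alpha\varrho/M)^2\,\mathrm{Id}$, where $\varrho^2=\sum_l\operatorname{dist}(\bar\Phi(z_l),\mathcal S)^2$, while $\mathcal A$ is fixed.

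Among all balls of a given radius, the centered one has the largest standard normal measure \cite{Anderson}. Hence $\|\mathcal A-X(T)\|\ge\alpha\varrho\sqrt D/(2M)$ with probability at least $8/9$. Suppose that $\P(\varrho\ge\varrho_0)\ge3/4$ for some number $\varrho_0>0$. Since $\frac34-\frac19-\frac18\ge\frac12$, Fubini's theorem provides a realization of $(\Gamma_l)_l$ in $\Omega_0$ for which
\begin{equation}\label{eq:low}
\|\mathcal A-X(T)\|_2\ge\frac{\alpha\varrho_0\sqrt D}{2\sqrt2\,M}.
\end{equation}

\emph{Step 3.} We prove (i). For large $d$ and $N\le d^p$ we have $N(2k/D)^k\le1/4$. Lemma~\ref{l:dist} with $Z=z_1$ and $E=1$ gives $\varrho\ge z_1/(2\sqrt{2N})$. This and \eqref{eq:low} prove (i).

\medskip\emph{Step 4.} We prove (ii). We fix $N$ and let $D\to\infty$. Doob's inequality for the martingale $\|W^1(t)\|^2-tD$ shows that $\sup_{t\le T}\|W^1(t)\|\le2\sqrt{TD}$ with probability tending to $1$. On this event the matrix with columns $z_l$ equals $Z=\int_0^T\gamma(s)W^1(s)\,dW^2(s)^\top$.

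Let $\lambda_1\ge\lambda_2\ge\dots$ be the singular values of the operator $f\mapsto\gamma\int_0^\cdot f$ on $L^2[0,T]$. They satisfy $\sum_j\lambda_j^2\le T^2$. The operator $f\mapsto\int_{T/2}^\cdot f$ on $L^2[T/2,T]$ has the singular values $T/(\pi(2j-1))$, and $\gamma$ is bounded below on $[T/2,T]$ uniformly in $D$. Hence $\lambda_j\ge c_0/j$, with $c_0>0$ depending only on $T$. Expanding the kernel $\gamma(s)\1_{\{r<s\}}$ in singular functions gives $Z=\sum_j\lambda_jg_j\tilde g_j^\top$, where $g_j,\tilde g_j$, $j\in\N$, are independent standard normal vectors in $\R^D$.

Let $E=\frac1{2D}\sum_{j\le N}g_j\tilde g_j^\top$. This matrix has rank at most $N$, and $\|E\|_\op\to\frac12$ in probability by the law of large numbers. For fixed $j$ the variables $\langle g_i,g_j\rangle\langle\tilde g_i,\tilde g_j\rangle/D^2$, $i\ne j$, are orthogonal with second moments $D^{-2}$. Moreover, $\E\|Z\|^2\le D^2T^2$. It follows that, in probability,
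\[
\frac{\langle Z,E\rangle}D-\frac12\sum_{j\le N}\lambda_j\to0\qquad\text{and}\qquad\frac{\|Z\|\sqrt{2N/D}}D\to0 .
\]
None of these statements involves the algorithm. So for all large $D$, Lemma~\ref{l:dist} shows that with probability at least $3/4$ we have
\[
\varrho\ge\frac D{4\sqrt{2N}}\sum_{j\le N}\lambda_j\ge\frac{c_0D\log(N+1)}{4\sqrt{2N}}.
\]
This and \eqref{eq:low} prove (ii) and complete the proof of Theorem~\ref{t:lower}.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Anderson} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6 (1955).
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BS} A. Bouillon and G. Samaey. Convergence of a single-ensemble multilevel scheme for McKean-Vlasov SDEs. arXiv:2609.10000 (2026).
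\bibitem{BHR} K. Bujok, B.~M. Hambly, and C. Reisinger. Multilevel simulation of functionals of Bernoulli random variables with application to basket credit derivatives. \emph{Methodol. Comput. Appl. Probab.} 17 (2015).
\bibitem{BDG} O. Butkovsky, K. Dareiotis, and M. Gerencs\'er. Approximation of SDEs: a stochastic sewing approach. \emph{Probab. Theory Related Fields} 181 (2021).
\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu, and M.~S. Zhang. Smoothed Picard Hamiltonian Monte Carlo. arXiv:2609.06906 (2026).
\bibitem{EHJK} W. E, M. Hutzenthaler, A. Jentzen, and T. Kruse. Multilevel Picard iterations for solving smooth semilinear parabolic heat equations. \emph{Partial Differ. Equ. Appl.} 2 (2021).
\bibitem{Giles} M.~B. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56 (2008).
\bibitem{HT} A.-L. Haji-Ali and R. Tempone. Multilevel and multi-index Monte Carlo methods for the McKean-Vlasov equation. \emph{Stat. Comput.} 28 (2018).
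\bibitem{Heinrich} S. Heinrich. Multilevel Monte Carlo methods. In \emph{Large-Scale Scientific Computing}, Lecture Notes in Comput. Sci. 2179, Springer, 2001.
\bibitem{HKNV} A. Hinrichs, D. Krieg, E. Novak, and J. Vyb\'iral. Lower bounds for the error of quadrature formulas for Hilbert spaces. \emph{J. Complexity} 65 (2021).
\bibitem{HKN} M. Hutzenthaler, T. Kruse, and T.~A. Nguyen. Multilevel Picard approximations for McKean-Vlasov stochastic differential equations. \emph{J. Math. Anal. Appl.} 507 (2022); arXiv:2103.10870.
\bibitem{McKean} H.~P. McKean. A class of Markov processes associated with nonlinear parabolic equations. \emph{Proc. Nat. Acad. Sci. U.S.A.} 56 (1966).
\bibitem{NNS} A. Neufeld, T.~A. Nguyen, and P. Schmocker. Multilevel Picard approximations for McKean-Vlasov stochastic differential equations with nonconstant diffusion. arXiv:2502.03205 (2025).
\bibitem{NNSjumps} A. Neufeld, T.~A. Nguyen, and P. Schmocker. Multilevel Picard approximations for McKean-Vlasov stochastic differential equations with jumps. arXiv:2610.10863 (2026).
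\bibitem{RG} C.-H. Rhee and P.~W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.} 63 (2015).
\bibitem{Ricketson} L.~F. Ricketson. A multilevel Monte Carlo method for a class of McKean-Vlasov processes. arXiv:1508.02299 (2015).
\bibitem{SW} Y. Syed and G. Wang. Optimal randomized multilevel Monte Carlo for repeatedly nested expectations. arXiv:2301.04095 (2023).
\bibitem{Sznitman} A.-S. Sznitman. Topics in propagation of chaos. In Lecture Notes in Math. 1464, Springer, 1991.
\bibitem{STT} {\L}. Szpruch, S. Tan, and A. Tse. Iterative multilevel particle approximation for McKean-Vlasov SDEs. \emph{Ann. Appl. Probab.} 29 (2019).
\bibitem{ST} {\L}. Szpruch and A. Tse. Antithetic multilevel particle system sampling method for McKean-Vlasov SDEs. arXiv:1903.07063 (2019).
\bibitem{Vershynin} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
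\bibitem{Vybiral} J. Vyb\'iral. A variant of Schur's product theorem and its applications. \emph{Adv. Math.} 368 (2020).
\end{thebibliography}
}
\end{document}
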